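\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RL}{R_{\rm L}}
\newcommand{\Rc}{R_{\rm F,converse}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Order Optimality for Caching with Demand Privacy against Colluding Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work revisits shared-link coded caching with \emph{demand privacy against colluding users}. Yan and Tuninetti proved that the load of their \emph{privacy key scheme} for Linear Function Retrieval (LFR) is at most $6.3707$ times the optimal load for Single File Retrieval (SFR). Their proof uses a recursive converse, the factor-$2.00884$ theorem for non-private caching, and a comparison in six parameter regimes. We give a short, self-contained proof, which also lowers the constant to $4$. The converse consists of one use of privacy and one use of the chain rule on greedily chosen demands. The load of the scheme is bounded by two chords of its memory-load curve. The upper and lower bounds have the same form, so the gap can be read off directly. No external caching result is needed. An appendix recovers the full converse of Yan and Tuninetti without recursion, together with their factor $2$ for small caches.
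\end{abstract}

\section{Introduction}

Coded caching, due to Maddah-Ali and Niesen (MAN)~\cite{MAN}, uses storage at the users to shorten a later broadcast. A server holds $N$ files and serves $K$ users, each able to store $M$ files. The caches are filled before the demands are known, and a single transmission must then satisfy everyone. Its worst-case length, measured in files, is the \emph{load}. Yu, Maddah-Ali and Avestimehr removed the redundant MAN transmissions~\cite{YMAexact} and showed that the resulting load is within a factor $2.00884$ of optimal~\cite{YMA2}. Wan \emph{et al.}~\cite{LFR} attained the same load when the users ask for linear combinations of the files.

These schemes disclose the demands. Hiding them from each individual user was studied in~\cite{WanCaire,KRD,Gurjar}. In that setting, constant gaps were recently obtained for multiple demands per user~\cite{Lu} and for joint file and demand privacy~\cite{Fang}.

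Yan and Tuninetti~\cite{YT} imposed a stronger condition, \emph{Demand Privacy against Colluding Users (DPCU)}: the demands must stay hidden from any coalition of other users, even one that knows the library. Later work on this condition treats very small caches~\cite{NR} and offline users~\cite{MaHotplug}. The main theorem of~\cite{YT}, Theorem~4 there, states that the privacy key scheme is optimal within a factor $6.3707$ for all $N$, $K$ and $M$. We know of no proof other than the original. For $M\le1$, it uses a converse obtained by induction and repeated submodularity. For $M\ge1$, it compares the scheme with two non-private schemes and then invokes~\cite{YMA2}.

\subsection{Paper Contributions}
Let $\RL(M)$ be the load of the privacy key scheme for LFR, let $R_{\rm F}^*(M)$ be the optimal load for SFR, and put
\begin{equation}
y:=\frac{N-M}{M+1},\qquad\text{so that}\qquad y+1=\frac{N+1}{M+1}.\label{eq:y}
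\end{equation}
\begin{itemize}
\item We show by convexity alone that
\[
\RL(M)\le\min\Big\{K+N(1-M)^+,\ \frac{2(N+1)}{N}\,y\Big\}.
\]
\item We show from the definitions that
\[
R_{\rm F}^*(M)\ge\max\Big\{N(1-M),\ \frac{N+1}{2N}\min\{K,y\}\Big\}.
\]
For the second term, each user in turn demands the file about which the caches and files revealed so far say the least.
\item These two bounds give $\RL(M)\le4R_{\rm F}^*(M)$ for all parameters. The scheme, the privacy condition and the class of competing schemes are those of~\cite{YT}.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:scheme} verifies the scheme and bounds its load. Section~\ref{sec:converse} proves the converse and the gap. Section~\ref{sec:compare} compares the proof with earlier work, and Section~\ref{sec:end} concludes. The Appendix recovers the finer statements of~\cite{YT} and is not used for the main theorem.

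\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $[0]=\emptyset$, $[0:n]=\{0\}\cup[n]$ and $x^+=\max\{x,0\}$. A set in a subscript denotes a tuple, as in $Z_\cS=(Z_k:k\in\cS)$. The field with $q$ elements is $\F$, logarithms are to base $q$, and $\binom nm=0$ for $m>n$.

\section{System Model}\label{sec:model}

Fix $N,K\ge2$, $M\in[0,N]$ and a prime power $q$. In an $(N,K)$ DPCU system~\cite{YT}, the files $W_1,\ldots,W_N$ are independent and uniform on $\F^B$. For $\mathbf a\in\F^N$, let $W_{\mathbf a}=\sum_n a_nW_n$.

\textbf{Placement Phase:} Using private randomness $P$, the server gives user $k$ the cache
\[
Z_k=\varphi_k(P,W_{[N]})\in\F^{\lfloor MB\rfloor}.
\]

\textbf{Delivery Phase:} User $k$ has a random demand $\mathbf d_k$, which takes every value of a set $\mathcal D\subseteq\F^N$ with positive probability. The demands, the files and $P$ are mutually independent. The server broadcasts
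\[
X=\phi(P,\mathbf d_{[K]},W_{[N]})\in\F^{\lceil RB\rceil}.
\]
A scheme must satisfy
\begin{align}
\text{[Correctness]}\quad&H(W_{\mathbf d_k}\,|\,X,\mathbf d_k,Z_k)=0,&&k\in[K],\label{eq:correct}\\
\text{[Privacy]}\quad&I(\mathbf d_{[K]\setminus\cS};X,\mathbf d_\cS,Z_\cS\,|\,W_{[N]})=0,&&\emptyset\ne\cS\subseteq[K].\label{eq:private}
\end{align}

The optimal load is the limit inferior, as $B\to\infty$, of the infimum of $R$ over such schemes. It is denoted by $R_{\rm F}^*(M)$ for SFR, where $\mathcal D$ consists of the $N$ unit vectors, and by $R_{\rm L}^*(M)$ for LFR, where $\mathcal D=\F^N$. An LFR scheme can serve SFR demands, so $R_{\rm F}^*(M)\le R_{\rm L}^*(M)$.

\section{Privacy Key Scheme}\label{sec:scheme}

\subsection{Main Results}
Let $\RL(M)$ be the lower convex envelope of $(0,N)$ and the points
\begin{equation}
(M_t,R_t'):=\bigg(1+\frac{t(N-1)}{K},\ \frac{\binom{K}{t+1}-\binom{K-\min\{N,K\}}{t+1}}{\binom Kt}\bigg),\qquad t\in[0:K].\label{eq:points}
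\end{equation}

\begin{theorem}[Yan and Tuninetti]\label{thm:ach}
For an $(N,K)$ DPCU system, $R_{\rm L}^*(M)\le\RL(M)$.
\end{theorem}

\begin{lemma}\label{lem:upper}
For every $M\in[0,N]$, with $y$ as in~\eqref{eq:y},
\begin{align}
\RL(M)&\le K+N(1-M)^+,\label{eq:U1}\\
\RL(M)&\le\frac{2(N+1)}{N}\,y.\label{eq:U2}
\end{align}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ach}}
We use the scheme of~\cite{YT}, with alternating signs in the manner of~\cite{LFR}. Fix $t\in[0:K]$. Cut each file into $\binom Kt$ equal packets $W_{n,\cT}$, indexed by the $t$-subsets $\cT$ of $[K]$, and let $W_{\mathbf a,\cT}=\sum_na_nW_{n,\cT}$.

\paragraph*{Placement Phase}
The server draws independent uniform vectors $\mathbf p_1,\ldots,\mathbf p_K\in\F^N$. For each $\cT$, user $k$ stores all $N$ packets $W_{n,\cT}$ if $k\in\cT$, and the single key $W_{\mathbf p_k,\cT}$ otherwise.

\paragraph*{Delivery Phase}
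Let $\mathbf q_k=\mathbf p_k+\mathbf d_k$. The server sends $Q=\mathbf q_{[K]}$ and, in the compressed form given below, the packets
\[
Y_\cS=\sum_{j\in\cS}(-1)^{|\cS\cap[j-1]|}\,W_{\mathbf q_j,\cS\setminus\{j\}},\qquad\cS\subseteq[K],\ |\cS|=t+1.
\]

\paragraph*{Proof of Correctness}
If $k\in\cT$, user $k$ computes $W_{\mathbf d_k,\cT}$ from its cache. Otherwise it can compute every term of $Y_{\cT\cup\{k\}}$ with $j\ne k$. This leaves $W_{\mathbf q_k,\cT}$, and subtracting the key gives $W_{\mathbf d_k,\cT}$.

\paragraph*{Proof of Privacy}
The tuple $Q$ is uniform for every value of the demands and files. Hence $\mathbf d_{[K]\setminus\cS}$ is independent of $(Q,\mathbf d_\cS,W_{[N]})$ for any coalition $\cS$. This triple determines $X$. It also determines $Z_\cS$, because $\mathbf p_k=\mathbf q_k-\mathbf d_k$. Thus~\eqref{eq:private} holds.

\paragraph*{Performance}
The memory is $N\frac tK+(1-\frac tK)=M_t$, and the length of $Q$ does not grow with $B$. To compress the $Y_\cS$, treat each symbol position of the packets separately. Let $u_1,\ldots,u_K$ be the standard basis of $\F^K$, and let $u_\cT$ be the exterior product of the $u_j$, $j\in\cT$, in increasing order. Then
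\[
\sum_\cS Y_\cS\,u_\cS=\sum_{n\in[N]}v_n\wedge\Big(\sum_\cT W_{n,\cT}\,u_\cT\Big),\qquad v_n:=\sum_{j\in[K]}q_{j,n}u_j.
\]
The $v_n$ span a space of dimension $r\le\min\{N,K\}$. By a fixed rule depending only on $Q$, choose a basis of $\F^K$ whose first $r$ vectors span this space. In the induced basis of $\bigwedge^{t+1}\F^K$, the right side has coefficient zero on the $\binom{K-r}{t+1}$ products that avoid these $r$ vectors. The server sends the other coefficients, padded with zeros to load $R_t'$.

Broadcasting the library achieves $(0,N)$. For any other point of the envelope, split the files in two and run two of these schemes with independent keys. The privacy proof is unchanged, with $Q$ collecting the vectors of both parts. Rounding the part sizes leaves a bounded number of symbols of each file, and these are all broadcast. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:upper}}
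The function $\RL$ is convex and nonnegative with $\RL(N)=0$, so it is nonincreasing. Beyond this we use only
\[
\RL(0)\le N,\qquad \RL(M_t)\le\binom K{t+1}\Big/\binom Kt=\frac{K-t}{t+1}.
\]
Taking $t=0$ gives $\RL(1)\le K$. Thus~\eqref{eq:U1} follows from convexity for $M\le1$, and from monotonicity for $M\ge1$.

For~\eqref{eq:U2} we may assume $M<N$. Put
\[
\mu=\frac MN,\qquad t=\lfloor K\mu\rfloor,\qquad M'=M+1-\mu=1+\mu(N-1).
\]
Here $M'$ is the memory needed for a fraction $\mu$ of the library together with keys for the rest. Since $M_t\le M'<N$, the chord over $[M_t,N]$ gives
\[
\RL(M')\le\frac{N-M'}{N-M_t}\cdot\frac{K-t}{t+1}=\frac{K(1-\mu)}{t+1}.
\]
As $K\mu<t+1$, it follows that $M\,\RL(M')\le N-M$. The chord over $[0,M']$ now gives
\[
M'\,\RL(M)\le(M'-M)N+M\,\RL(M')\le2(N-M).
\]
Finally, $\mu\le\frac{M+1}{N+1}$ implies $M'\ge\frac{N}{N+1}(M+1)$, which proves~\eqref{eq:U2}. \hfill$\blacksquare$

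\section{Converse and Optimality}\label{sec:converse}

Fix any SFR scheme, and identify each demand with a file index. For $d\in[N]^K$, let $X_d=\phi(P,d,W_{[N]})$. From now on entropies are divided by $B$, and $R$ stands for $\lceil RB\rceil/B$, which does not affect the limit. Thus $H(W_n)=1$, $H(Z_k)\le M$ and $H(X_d)\le R$.

The demands are independent of $(P,W_{[N]})$. Conditioning~\eqref{eq:correct} and~\eqref{eq:private} on their value therefore gives:
\begin{itemize}
\item[(C)] $W_{d_k}$ is a function of $(X_d,Z_k)$.
\item[(P)] The distribution of $(W_{[N]},Z_\cS,X_d)$ depends on $d$ only through $d_\cS$.
\end{itemize}
Property (P) also holds for $\cS=\emptyset$. Indeed, given $d$ and $d'$, the vector $(d_1,d_2',\ldots,d_K')$ agrees with $d$ at user $1$ and with $d'$ at user $2$. So we may apply (P) with $\{1\}$ and then with $\{2\}$.

\subsection{Example for the Case $(N,K)=(3,2)$}
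Given $Z_1$, the library has entropy at least $3-M$, so some file $W_{d_1}$ has entropy at least $\frac{3-M}{3}$. Given $(Z_1,W_{d_1},Z_2)$, the library has entropy at least $2-2M$, so some file $W_{d_2}$ has entropy at least $\frac{2-2M}{3}$. The signal for $(d_1,d_2)$ must supply both amounts, which gives $R\ge\frac53-M$. The general proof continues this selection through all the users.

\subsection{Converse Bound}
\begin{theorem}\label{thm:conv}
For an $(N,K)$ DPCU system and $M\in[0,N]$, with $y$ as in~\eqref{eq:y},
\[
R_{\rm F}^*(M)\ge\Rc(M):=\max\Big\{N(1-M),\ \frac{N+1}{2N}\min\{K,y\}\Big\}.
\]
\end{theorem}

\begin{IEEEproof}
If $d_1=n$, then (C) gives $H(W_n\,|\,X_d)\le H(Z_1)\le M$. By (P) with $\cS=\emptyset$, the left side does not depend on $d$. Hence
\begin{equation}
H(W_n\,|\,X_d)\le M\qquad\text{for all }n\text{ and all }d.\label{eq:everyfile}
\end{equation}
Therefore $N\le H(X_d)+\sum_nH(W_n\,|\,X_d)\le R+NM$, which is the first bound.

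The second bound does not use privacy. Choose $d_1,\ldots,d_K$ in this order, letting $d_k$ be an index $n\in[N]$ that maximizes $H(W_n\,|\,U_k)$, where
\[
U_k:=(Z_{[k]},W_{d_1},\ldots,W_{d_{k-1}}).
\]
This defines a deterministic vector $d$. Since $\sum_nH(W_n\,|\,U_k)\ge N-H(U_k)$,
\begin{equation}
H(W_{d_k}\,|\,U_k)\ge\frac{N-kM-(k-1)}{N}=\frac{N+1}{N}\Big(1-\frac{k}{y+1}\Big).\label{eq:greedy}
\end{equation}
For every $s\in[0:K]$,
\begin{align*}
R&\ge I(X_d;Z_1,W_{d_1},\ldots,Z_s,W_{d_s})\\
&\stackrel{(a)}{\ge}\sum_{k=1}^sI(X_d;W_{d_k}\,|\,U_k)
\stackrel{(b)}{=}\sum_{k=1}^sH(W_{d_k}\,|\,U_k)
\stackrel{(c)}{\ge}\frac{N+1}{2N}\cdot\frac{s(2y+1-s)}{y+1},
\end{align*}
where $(a)$ keeps every second term of the chain rule, $(b)$ is (C), and $(c)$ sums~\eqref{eq:greedy}.

If $y>K$, take $s=K$; the last fraction is then at least $K$. If $y\le K$, take $s=\lceil y\rceil$; the last fraction is then at least $y$, because
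\[
s(2y+1-s)=y(y+1)+(s-y)(y+1-s)\ge y(y+1).
\]
This proves the second bound.
\end{IEEEproof}

\subsection{Optimality of the Privacy Key Scheme}
\begin{theorem}\label{thm:gap}
For every $(N,K)$ DPCU system and every $M\in[0,N]$,
\[
\Rc(M)\le R_{\rm F}^*(M)\le R_{\rm L}^*(M)\le\RL(M)\le4\,\Rc(M).
\]
\end{theorem}

\begin{IEEEproof}
By Theorems~\ref{thm:ach} and~\ref{thm:conv}, only the last inequality remains. If $y\le K$, then~\eqref{eq:U2} gives
\[
\RL(M)\le4\cdot\frac{N+1}{2N}\,y\le4\,\Rc(M).
\]
If $y>K$, then $\Rc(M)\ge K/2$, and~\eqref{eq:U1} gives $\RL(M)\le3\,\Rc(M)$.
\end{IEEEproof}

Since $4<6.3707$, Theorem~\ref{thm:gap} contains~\cite[Theorem~4]{YT}.

\section{Comparison with Earlier Proofs}\label{sec:compare}

Table~\ref{tab} lists the steps of the original proof and their replacements. The largest saving is that the gap theorem of~\cite{YMA2} is no longer needed, nor are the comparisons that connect it to the private problem.

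\begin{table}[ht]
\centering
\caption{The two proofs of order optimality}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.21\textwidth}|p{0.39\textwidth}|p{0.29\textwidth}|}
\hline
Step & Proof in~\cite{YT} & This paper\\\hline
Converse with privacy & Han's inequalities, an induction on the number of files, and a submodularity recursion & Inequality~\eqref{eq:everyfile}, summed over the files\\\hline
Converse without privacy & The factor-$2.00884$ theorem of~\cite{YMA2} & Greedy demands and the chain rule\\\hline
Load of the scheme & Comparisons of LFR with SFR, and of SFR with centralized and decentralized caching & Two chords\\\hline
Redundant packets & Quoted from~\cite{LFR} & A dimension count\\\hline
Gap & Six regimes with subcases; $6.3707$ & Two cases; $4$\\\hline
\end{tabular}
\end{table}

\begin{remark}[Relations to known converses]
The bound $N(1-M)$ is the case $\ell=N$ of~\cite[Theorem~3]{YT}. Using privacy to change a demand inside an entropy term goes back to Kamath, Ravi and Dey~\cite{KRD}.

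Revealing caches and decoded files alternately is the starting point of the converses in~\cite{YMA2} and~\cite{WBW}. Those works then average over demands and obtain sharper non-private bounds. The greedy choice lets us avoid the averaging and use only subadditivity. Our identity for rounding $s$ is a variant of one used in~\cite{YMA2} for large $N$. Another elementary gap proof for non-private caching, with factor $4.7$, is in~\cite{WLG}.
\end{remark}

\begin{remark}[Relations to known schemes]
We claim no new scheme. The number of redundant packets is due to~\cite{YMAexact,LFR}, and the admissible encoding coefficients are studied in~\cite{MaLFR}. The exterior product is only a short way to check that number.
\end{remark}

\section{Conclusions}\label{sec:end}
The privacy key scheme is within a factor $4$ of optimal for both SFR and LFR, for all numbers of files and users and all cache sizes. The proof needs only convexity and basic properties of entropy. Privacy enters the converse once, to show that the broadcast alone leaves at most $M$ units of uncertainty about each file.

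\appendix
We recover here the remaining theorems of~\cite{YT}. The conventions of Section~\ref{sec:converse} stay in force.

\subsection{The Full Converse of Yan and Tuninetti}
The following is~\cite[Theorem~3]{YT}. The first step below follows the original proof. The second replaces its recursion by a sum over the files.

\begin{theorem}\label{thm:full}
For an $(N,K)$ DPCU system, every $M\in[0,N]$ and every $\ell\in[N]$,
\[
R_{\rm F}^*(M)\ge\ell+\frac{\min\{\ell+1,K\}\,(N-\ell)}{N-\ell+\min\{\ell+1,K\}}-\ell M.
\]
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{thm:conv} covers $\ell=N$, so let $\ell<N$. Put $b=\min\{\ell,K-1\}$ and $\Delta=R+\ell M-\ell$. Write $G$ for entropy conditioned additionally on $W_{[\ell]}$. Let $X=X_d$, where $d_j=\min\{j,b\}$ for $j\in[K]$.

\emph{Step 1.} Let $\mathcal A$ be $[b]$ or $[b-1]\cup\{b+1\}$. In both cases $(X,Z_{\mathcal A})$ determines $W_{[b]}$. Applying~\eqref{eq:everyfile} to $W_{b+1},\ldots,W_\ell$ gives
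\[
G(X,Z_{\mathcal A})=H(X,Z_{\mathcal A},W_{[\ell]})-\ell\le R+bM+(\ell-b)M-\ell=\Delta.
\]
Submodularity for the two choices of $\mathcal A$ yields $G(X,Z_{[b-1]})+G(Z_{[b+1]})\le2\Delta$. Also $G(X,Z_{[j-1]})\le\Delta$ for each $j\in[b-1]$. Hence
\begin{equation}
\sum_{j=1}^bG(X,Z_{[j-1]})+G(Z_{[b+1]})\le(b+1)\Delta.\label{eq:step1}
\end{equation}

\emph{Step 2.} Fix $n>\ell$. For $j\in[b+1]$, let $X^{(j)}$ be the signal when $d_j$ is changed to $n$. By (C), and by (P) with $\cS=[j-1]$,
\begin{align*}
G(W_n\,|\,X,Z_{[j-1]})&=G(W_n\,|\,X^{(j)},Z_{[j-1]})\le G(Z_j\,|\,Z_{[j-1]}),\qquad j\in[b],\\
G(W_n\,|\,Z_{[b+1]})&\le G(X^{(b+1)}\,|\,Z_{[b]})=G(X\,|\,Z_{[b]}).
\end{align*}
The $b+1$ right sides add up to $G(X,Z_{[b]})\le\Delta$. Now sum over $n>\ell$. For any random variable $V$ we have $\sum_{n>\ell}G(W_n\,|\,V)\ge N-\ell-G(V)$, so~\eqref{eq:step1} gives
\[
(b+1)(N-\ell)-(b+1)\Delta\le(N-\ell)\Delta.
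\]
Solving for $\Delta$ proves the theorem, since $b+1=\min\{\ell+1,K\}$.
\end{IEEEproof}

\subsection{The Scheme for SFR Demands}
For SFR,~\cite[Theorem~1]{YT} replaces $\min\{N,K\}$ by $\min\{N-1,K\}$ in~\eqref{eq:points}. To obtain this, draw each $\mathbf p_k$ uniformly from the vectors with coordinate sum $-1$, as in~\cite{YT}. For any SFR demands, the $\mathbf q_k$ are then independent and uniform on the vectors with coordinate sum $0$. Correctness and privacy hold as before. Moreover $\sum_nv_n=0$, so $r\le\min\{N-1,K\}$. The resulting load $R_{\rm F}(M)$ is at most $\RL(M)$.

\subsection{Gap Results for Small Caches}
Theorems~5 and~6 of~\cite{YT} bound $R_{\rm F}/R_{\rm F}^*$ and $\RL/R_{\rm L}^*$ regime by regime. Both ratios are at most $\RL/R_{\rm F}^*$. The constants there are at least $4$, and hence follow from Theorem~\ref{thm:gap}, except in two regimes where the constant is $2$.
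\begin{enumerate}
\item If $M\le\frac12$, then $\RL(M)\le N\le2N(1-M)\le2R_{\rm F}^*(M)$.
\item If $M\le1$ and $N\ge2K$, combine the cases $\ell=N$ and $\ell=K$ of Theorem~\ref{thm:full} with the nonnegative weights $\frac{N-2K}{N-K}$ and $\frac{N}{N-K}$. The weights sum to $2$, so
\begin{align*}
2R_{\rm F}^*(M)&\ge\frac{N-2K}{N-K}\,N(1-M)+\frac{N}{N-K}\Big(K(1-M)+\frac{K(N-K)}{N}\Big)\\
&=N(1-M)+K\ \ge\ \RL(M),
\end{align*}
where the last step is~\eqref{eq:U1}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{YMAexact} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019; arXiv:1702.04563.

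\bibitem{LFR} K.~Wan, H.~Sun, M.~Ji, D.~Tuninetti, and G.~Caire, ``On the optimal load-memory tradeoff of cache-aided scalar linear function retrieval,'' \emph{IEEE Trans. Inf. Theory}, 2021; arXiv:2001.03577.

\bibitem{WanCaire} K.~Wan and G.~Caire, ``On coded caching with private demands,'' \emph{IEEE Trans. Inf. Theory}, 2021; arXiv:1908.10821.

\bibitem{KRD} S.~Kamath, J.~Ravi, and B.~K. Dey, ``Demand-private coded caching and the exact trade-off for $N=K=2$,'' in \emph{Proc. National Conf. Communications}, 2020; arXiv:1911.06995.

\bibitem{Gurjar} C.~Gurjarpadhye, J.~Ravi, S.~Kamath, B.~K. Dey, and N.~Karamchandani, ``Fundamental limits of demand-private coded caching,'' \emph{IEEE Trans. Inf. Theory}, 2022; arXiv:2101.07127.

\bibitem{Lu} Q.~Lu, N.~Liu, W.~Kang, and C.~Li, ``Improved characterization of the memory-rate tradeoff for demand-private coded caching with multiple demands,'' arXiv:2604.11492, 2026.

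\bibitem{Fang} H.~Fang, N.~Liu, and W.~Kang, ``Order-optimal coded caching with file and demand privacy,'' arXiv:2610.06998, 2026.

\bibitem{YT} Q.~Yan and D.~Tuninetti, ``Fundamental limits of caching for demand privacy against colluding users,'' \emph{IEEE J. Sel. Areas Inf. Theory}, 2021; arXiv:2008.03642. Theorem numbers refer to the arXiv version.

\bibitem{NR} K.~K.~K. Namboodiri and B.~S. Rajan, ``Optimal demand private coded caching for users with small buffers,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2021.

\bibitem{MaHotplug} Y.~Ma and D.~Tuninetti, ``On coded caching systems with offline users, with and without demand privacy against colluding users,'' arXiv:2401.06894, 2024.

\bibitem{WBW} C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{WLG} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690, 2016.

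\bibitem{MaLFR} Y.~Ma and D.~Tuninetti, ``A general coded caching scheme for scalar linear function retrieval,'' arXiv:2102.02122, 2021.
\end{thebibliography}

\end{document}
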